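\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{convention*}{Convention}
\newtheorem{rem}[thm]{Remark}

\title[Indecomposable involutive solutions of size $p^2q$]{Indecomposable involutive set-theoretical solutions to the Yang--Baxter equation of size $p^2q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

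\begin{document}
\begin{abstract}
We classify the indecomposable involutive non-degenerate set-theoretical solutions to the Yang--Baxter equation of size $p^2q$, for all distinct primes $p$ and $q$. The irretractable ones fall into three families, two of which consist of simple solutions. The main tool is a theorem, valid in every size, on normal subgroups of the permutation brace with orbits of prime size. We also prove that a simple solution of size $n>1$ exists if and only if $n$ is prime or not squarefree.
\end{abstract}
\maketitle

\noindent\textbf{Keywords:} \textit{brace, cycle set, simple solution, Yang--Baxter equation}

\section*{Introduction}

A \emph{set-theoretical solution to the Yang--Baxter equation} is a set $X$ with a bijection $r\colon X^2\to X^2$ such that
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
Drinfeld \cite{Dr} proposed these objects as a combinatorial source of solutions to the quantum Yang--Baxter equation. The solution is \emph{involutive} if $r^2=\id$. It is \emph{non-degenerate} if, writing $r(x,y)=(\lambda_x(y),\rho_y(x))$, all $\lambda_x$ and $\rho_y$ are bijective.

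\begin{convention*}
All solutions are finite, involutive and non-degenerate. The letters $p\neq q$ and $\ell$ denote primes, and $\chi_0$ is the indicator function of $\{0\}$.
\end{convention*}

By Rump \cite{R05}, solutions are equivalent to finite \emph{cycle sets}. These are sets with an operation such that the maps $\sigma_x\colon y\mapsto x\cdot y$ are bijective and
\begin{equation}\label{CS}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).\tag{CS}
\end{equation}
The corresponding solution is $r(x,y)=(\sigma_x^{-1}(y),\sigma_x^{-1}(y)\cdot x)$. A cycle set $X$ is \emph{indecomposable} if the group $\G(X)$ generated by the $\sigma_x$ is transitive. Identifying $x$ and $y$ whenever $\sigma_x=\sigma_y$ gives the \emph{retraction} $\Ret(X)$, and $X$ is \emph{irretractable} if no identification occurs. The \emph{multipermutation level} is the number of retractions needed to reach a point. Finally, $X$ is \emph{simple} if $|X|>1$ and its only quotients are itself and a point. A simple cycle set of composite size is indecomposable and irretractable \cite[Propositions 4.1, 4.2]{CO21}.

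Indecomposable cycle sets have been classified for few infinite families of sizes. In prime size there is only the \emph{cyclic} one, $x\cdot y=y+1$, by Etingof, Schedler and Soloviev \cite{ESS}. Jedli\v{c}ka and Pilitowska \cite{JP} classified those of multipermutation level $2$, and Ced\'o and Okni\'nski \cite{CO23} proved that squarefree size forces finite multipermutation level. These two results settle size $pq$. Dietzel, Properzi and Trappeniers \cite{DPT} settled size $p^2$, and Dietzel \cite{D} treated products of three distinct primes. Darlington and Wiertel \cite{DW} recently dealt with the case where $\G(X)$, rather than $X$, has order $p^3$ with $p$ odd.

In size $p^2q$, the irretractable cycle sets were known only through examples. Castelli \cite{Ca} found two simple ones of size $12$. Ced\'o and Okni\'nski constructed simple ones when $p\mid q-1$ \cite[Theorem 5.3]{CO24}, and non-simple ones for all $p,q$ \cite[Section 2]{CO26}.

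In this article we classify all indecomposable cycle sets of size $p^2q$, with no condition on $p$ and $q$ (Theorem~\ref{main}). In size $p^2$ the irretractable cycle sets are all simple and form one family. In size $p^2q$ there is one non-simple family \eqref{A}, and there are two simple families \eqref{B} and \eqref{C}.

We build on \cite{DPT}, but need a further tool, because the Sylow subgroups of $\G(X)$ can now act on each other in both directions. This tool is Theorem~\ref{key}, which holds in every size. It implies, for instance, that an irretractable indecomposable cycle set has no quotient with fibres of prime size. After proving it, we treat the retractable case (Section~\ref{sec:ret}), the case of a normal Sylow $p$-subgroup (Section~\ref{sec:normal}) and the remaining case (Section~\ref{sec:general}).

At the end we determine the sizes in which simple solutions exist (Theorem~\ref{sizes}). Their existence in all sizes $m^2n$ is recorded as open in \cite[Section 1]{CO26}. We also count the simple solutions of size $4q$. Among products of three primes only the size $p^3$ is left, and we do not settle it here.

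\section{Preliminaries}

For the basic theory of braces see \cite{R07,CJO}. In a finite brace $A$ we write $ab$ for $a\circ b$ and put
\[
\lambda_a(b)=ab-a,\qquad a*b=\lambda_a(b)-b,\qquad a\cdot b=\lambda_a^{-1}(b).
\]
Group-theoretic terms such as normal, abelian, $Z(A)$ and $O_\pi(A)$ refer to the multiplicative group. The kernel of $\lambda$ is $\Soc(A)$, and its set of fixed points is $\Fix(A)$. Commutativity of addition gives
\begin{equation}\label{swap}
ab=\lambda_a(b)\,(\lambda_a(b)\cdot a).
\end{equation}
Hence $\lambda_f$ is conjugation by $f$ when $f\in\Fix(A)$. A non-zero brace of prime power order with abelian multiplicative group has non-zero socle \cite[Lemma 1.5]{DPT}.

A left ideal $L$ is a multiplicative subgroup, and $aL=a+L$. For a set of primes $\pi$, the $\pi$-primary part $A_\pi$ of the additive group is a left ideal and a Hall subgroup. The next lemma collects standard coprime arguments; compare \cite[Section 4]{DPT}.

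\begin{lem}\label{coprime}
Let $a\in A_\pi$ and $g\in A_{\pi'}$.
\begin{enumerate}
\item If $g$ lies in a normal subgroup $M$, then $a^{-1}\lambda_g(a)\in M\cap A_\pi$.
\item If $\varphi$ is a group homomorphism with $\varphi(A_\pi)$ normal in $\varphi(A)$, then $\varphi(\lambda_g(a))=\varphi(gag^{-1})$ and $\varphi(\lambda_a(g))=\varphi(g)$.
\item $O_\pi(A)$ is the kernel of the action of $A_\pi$ on $A_{\pi'}$, and $\lambda_g$ acts on it as conjugation by $g$.
\item If $g$ is fixed by $A_\pi$, then $g$ normalises $A_\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{swap}, $ga\in\lambda_g(a)A_{\pi'}$ and $ag\in\lambda_a(g)A_\pi$. In any quotient group the images of $A_\pi$ and $A_{\pi'}$ meet trivially, which gives (1) and (2).

If $\lambda_a(g)=g$, then $ag=a+g=g\lambda_g^{-1}(a)$, so $g^{-1}ag=\lambda_g^{-1}(a)\in A_\pi$. This proves (4). It also shows that if $a$ fixes $A_{\pi'}$ pointwise, then all conjugates of $a$ lie in $A_\pi$, so $a\in O_\pi(A)$. Conversely, for $a\in O_\pi(A)$, compare primary components in $a+\lambda_a(g)=g+\lambda_g(g^{-1}ag)$.
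\end{proof}

For a cycle set $X$, the group $G=\G(X)$ is solvable \cite{ESS}. It is a brace, generated additively by the elements $[x]=\sigma_x^{-1}$, with $\lambda_g([x])=[g(x)]$. For $g\in G$ we put $\sigma_g=g^{-1}$, so that
\begin{equation}\label{sum}
\sigma_{g+h}=\sigma_{g\cdot h}\,\sigma_g .
\end{equation}
Let $x_\pi$ be the $\pi$-primary component of $[x]$. The $x_\pi$ generate $G_\pi$ both additively and multiplicatively. By \eqref{sum}, $(x,y)\mapsto\sigma_{x_\pi}(y)$ is again a cycle set operation; it is a \emph{cabling} in the sense of \cite{LRV}.

An epimorphism $X\to Y$ induces a brace epimorphism $\G(X)\to\G(Y)$, whose kernel is $\Soc(G)$ when $Y=\Ret(X)$. If $X$ is indecomposable, the fibres have equal size. If $X$ is irretractable, then $\Soc(G)=0$ \cite[Lemma 2.1]{BCJO}, and we identify $x$ with $[x]$.

We use the following facts on permutation groups \cite{Hu}. The orbits of a normal subgroup of a transitive group have equal size. A solvable transitive group of prime degree $\ell$ lies in $\AGL(1,\ell)$, and an intransitive subgroup of $\AGL(1,\ell)$ has a fixed point. The Fitting subgroup of a solvable group contains its centraliser. Moreover, a non-abelian transitive $p$-group of degree $p^2$ has only one non-trivial block system \cite[Lemma 1.6]{DPT}.

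\begin{thm}[{\cite[Theorems 3.9, 4.7, 5.1 and Lemma 4.5]{DPT}}]\label{psquare}
An indecomposable cycle set of size $p^2$ is cyclic, or is $\Z_p^2$ with one of the operations
\begin{enumerate}
\item $(a,t)\cdot(b,s)=(b+1,\,s+\chi_0(b)S+\Phi(b-a))$, with $S\in\Z_p$ and $\Phi$ non-constant;
\item $(a,t)\cdot(b,s)=\alpha\,(b+t,\,s+\Phi(b-a))$, with $\alpha\in\Z_p^*$ and $\Phi$ non-constant, even and such that $\Phi(\alpha c)=\alpha\Phi(c)$.
\end{enumerate}
Denote the cycle set in (2) by $Y_{\Phi,\alpha}$. It is irretractable, and $\G(Y_{\Phi,\alpha})=\G(Y_{\Phi,1})\rtimes\langle\alpha\rangle$. The isomorphisms $Y_{\Phi,\alpha}\to Y_{\Phi',\alpha}$ are the maps $(a,t)\mapsto(\gamma a+e,\gamma t)$ with $\Phi'(\gamma c)=\gamma\Phi(c)$, where $e=0$ if $\alpha\neq1$.
\end{thm}

The formulas show two more facts. In the cyclic case and in case (1), the permutation group is a $p$-group and there is no proper non-empty sub-cycle set. The group $\G(Y_{\Phi,1})$ consists of the maps
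\begin{equation}\label{sylow}
(b,s)\mapsto(b+e,\,s+F(b)),\qquad F\text{ a polynomial of degree at most }\deg\Phi .
\end{equation}

Suppose that $X$ is indecomposable and that $G$ preserves a partition into blocks of size $\ell$. Then the blocks are affine lines over $\Z_\ell$, and $G$ acts by affine maps. Choose an origin in each block. Every $\sigma_g$ is then uniquely a product $\rho_gT_g$, where $T_g$ translates each block within itself and $\rho_g$ permutes the origins. We write $T_x$ for $T_{[x]}$.

\begin{lem}\label{transl}
If $G_\pi$ permutes the origins, then $T_{g(x)}=gT_xg^{-1}$ for all $g\in G_\pi$ and $x\in X$.
\end{lem}

\begin{proof}
By \eqref{sum}, $\sigma_x\in G_\pi\sigma_{x_{\pi'}}$, so $T_x=T_{x_{\pi'}}$. By \eqref{swap}, $\sigma_{x_{\pi'}}g^{-1}\in G_\pi\sigma_{g(x)_{\pi'}}$. Now compare translation parts.
\end{proof}

\section{Normal subgroups with orbits of prime size}

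In this section $X$ is indecomposable of any size and $G=\G(X)$. We fix a normal $\ell$-subgroup $N$ of $G$ whose orbits, called \emph{blocks}, have size $\ell$. Then $N$ is elementary abelian, and every non-trivial normal subgroup of $G$ inside $N$ has the same orbits.

Let $L$ be the additive group generated by the differences $[x]-[x']$ with $x,x'$ in a common block. It is a left ideal, and $N$ acts trivially on $G/L$. By Lemma~\ref{coprime}(3), $L\subseteq G_\ell$.

\begin{thm}\label{key}
$N\cap L=0$.
\end{thm}

\begin{proof}
For $n\in N$ and $g\in G$ we have $ngL=n+g+L$. So $N\cap L$ is the kernel of the action of $N$ on the cosets of $L$, and it is normal in $G$. Suppose that it contains a minimal normal subgroup $V$ of $G$.

Let $W=L/L'$ be a simple quotient of the $G$-module $L$. As $O_\ell(G)$ acts trivially on $W$, the map $\iota\colon V\to W$, $v\mapsto v+L'$, is a homomorphism. Let $G$ act on $V$ by conjugation, and hence on $\Hom(V,W)$. From $g+\lambda_g(g^{-1}vg)=vg=v+g+v*g$ we obtain
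\[
g\iota=\iota+R_g,\qquad\text{where }R_g(v)=v*g+L'.
\]
The map $g\mapsto R_g$ is additive. So the orbit of $\iota$ is $\iota+R$, where $R$ is the $\Z_\ell$-space spanned by the maps $R_x\colon v\mapsto[v(x)]-[x]+L'$, for $x\in X$. These maps are permuted transitively by $G$, their images span $W$, and $R_x$ vanishes on the stabiliser $V_x$. Hence every $R_x$ has rank one and kernel $V_x$.

Let $\Gamma$ be the image of $G$ in $\GL(V)\times\GL(W)$. Both modules are simple, so $O_\ell(\Gamma)$ is trivial, and $F=O_{\ell'}(\Gamma)$ contains its centraliser. By Lemma~\ref{coprime}(3), $G_{\ell'}$ fixes $\iota$, and therefore so does $F$. Being normal, $F$ fixes the whole orbit $\iota+R$, and thus every $R_x$. It follows that $F$ acts on $V/V_x$ and on $R_x(V)$ by one and the same character $\chi_x\colon F\to\Z_\ell^*$.

Let $k$ be the number of distinct characters $\chi_x$. Since $\bigcap_xV_x=0$ and $\sum_xR_x(V)=W$, these characters separate the elements of $F$. So an element of $\Gamma$ that fixes all of them centralises $F$, and $\Gamma/F$ embeds in $\Sym_k$. The orbit length $|R|$ therefore divides $k!$. On the other hand, maps $R_x$ with distinct characters have images in distinct eigenspaces of $F$, so they are linearly independent. Thus $\ell^k$ divides $|R|$, and hence $k!$, which is impossible.
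\end{proof}

\begin{cor}\label{fibres}
Let $X\to Y$ be an epimorphism of indecomposable cycle sets with fibres of prime size $\ell$. Then $\sigma_x=\sigma_{x'}$ whenever $x$ and $x'$ lie in the same fibre.
\end{cor}

\begin{proof}
The kernel $I$ of $\G(X)\to\G(Y)$ contains these differences $[x]-[x']$, so we may assume $I\neq0$. Then $I$ is transitive on each fibre and embeds in a power of $\AGL(1,\ell)$. Hence $N=I\cap G_\ell$ is normal and has the fibres as its orbits. Now $L\subseteq I\cap G_\ell=N$, and Theorem~\ref{key} gives $L=0$.
\end{proof}

For the rest of the section $X$ is irretractable, so that $L\neq0$.

\begin{lem}\label{lines}
\begin{enumerate}
\item If $M$ is normal in $G$ and $M\cap G_\ell=N$, then $M\cap G_{\ell'}$ fixes $L$ pointwise.
\item If $N=O_\ell(G)$, then $N$ is the kernel of the action of $G$ on the blocks.
\item Let $C$ be the kernel of the action of $G$ on $L$. If $C\cap N\neq0$, then every block is a coset of an additive subgroup of order $\ell$ of $L$. This subgroup is the same for blocks in the same $C$-orbit.
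\end{enumerate}
\end{lem}

\begin{proof}
(1) For $g\in M\cap G_{\ell'}$ and $f\in L$, Lemma~\ref{coprime}(1) gives $f^{-1}\lambda_g(f)\in N\cap L=0$.

(2) The kernel $K$ embeds in a power of $\AGL(1,\ell)$, so $K\cap G_\ell$ is normal and equals $N$. An element of $K\cap G_{\ell'}$ fixes a point in each block. By (1) it also fixes all differences within blocks, so it is trivial.

(3) Given $x$, choose $c\in C\cap N$ that moves $x$, and put $d=c(x)-x\in L$. Then $c^k(x)=x+kd$, so the block of $x$ is $x+\langle d\rangle$. Elements of $C$ fix $d$.
\end{proof}

\begin{lem}\label{index}
Suppose that $N=O_\ell(G)$ has index $\ell$ in $G_\ell$. Then $L=\langle f\rangle$ has order $\ell$; write $\lambda_g(f)=\chi(g)f$. Each block $y$ is a coset $x_y+L$, where $x_y$ is its unique element whose $\ell$-component $n_y$ lies in $N$. The $n_y$ generate $N$. For $g\in G_{\ell'}\cup L$ we have $g(x_y)=x_{g(y)}$ and $gn_yg^{-1}=n_{g(y)}$. Finally,
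\[
n_y\cdot x_{y'}=x_{y'}+\Psi(y,y')f,
\]
where $\Psi$ is symmetric and $\Psi(g(y),g(y'))=\chi(g)\Psi(y,y')$ for all $g\in G$.
\end{lem}

\begin{proof}
By Theorem~\ref{key}, $|L|=\ell$ and $N$ is a transversal of $L$ in $G_\ell$. So the blocks are cosets of $L$, and $x_y$ is well defined. The map $n\mapsto n+L$ is a group isomorphism from $N$ onto $G_\ell/L$, and the latter is generated by the $n_y+L$.

Elements of $G_{\ell'}$ act on $N$ by conjugation, by Lemma~\ref{coprime}(3). So do elements of $L$, because $L\subseteq\Fix(G_\ell)$. This gives the two formulas for such $g$.

As $N$ fixes $G_{\ell'}$ and $L$ pointwise, $\Psi(y,y')f=-n_y*n_{y'}=n_y+n_{y'}-n_yn_{y'}$. This is symmetric because $N$ is abelian. Applying $\lambda_g$ gives the last identity for $g\in G_{\ell'}\cup L$, and it is trivial for $g\in N$.
\end{proof}

\section{Indecomposable retractable cycle sets of size \texorpdfstring{$p^2q$}{p2q}}\label{sec:ret}

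The cycle sets of multipermutation level at most $2$ are classified in \cite{JP}; see also \cite[Section 2]{DPT}. For every other retractable $X$ of size $p^2q$, the retraction is non-cyclic of size $p^2$ or $pq$, so its fibres have prime size. We begin with such extensions in general.

Let $Y$ be indecomposable and $H=\G(Y)$. A \emph{line bundle} is a disjoint union $E=\bigsqcup_{y\in Y}E_y$ of one-dimensional $\Z_\ell$-spaces, with a fibrewise linear action of $H$ that covers the action on $Y$. Up to isomorphism, it is given by a character $\chi\colon H_{y_0}\to\Z_\ell^*$ of a point stabiliser. For a map $\Psi$ with $\Psi(y,y')\in E_{y'}$, let $E_\Psi$ be the set $E$ with the operation
\[
e\cdot e'=\sigma_y\big(e'+\Psi(y,y')\big)\qquad(e\in E_y,\ e'\in E_{y'}).
\]
The group $H$ acts on sections of $E$ and on such maps $\Psi$. Condition \eqref{CS} for $E_\Psi$ says that
\begin{equation}\label{cocycle}
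(\sigma_y^{-1}\Psi-\Psi)(y',y'')\ \text{ is symmetric in $y$ and $y'$.}
\end{equation}

Invariant maps $\Psi$ satisfy \eqref{cocycle}, and they give the twisted extensions of Dietzel \cite{D}. Via $\psi=\Psi(\,\cdot\,,y_0)$, they correspond to the functions $\psi\colon Y\to\Z_\ell$ with $\psi(h(y))=\chi(h)\psi(y)$ for all $h\in H_{y_0}$.

Moving the origins to a section $c$ changes $\Psi$ by the \emph{coboundary} $\partial c(y,\cdot\,)=\sigma_y^{-1}c-c$; compare \cite{LV}. A cycle set $E_\Psi$ is decomposable exactly when it has an invariant section, that is, when $\Psi$ is a coboundary.

\begin{pro}\label{bundle}
Let $X$ be indecomposable, and suppose that $X\to Y=\Ret(X)$ has fibres of size $\ell$. Then $X\cong E_\Psi$ for some $H_{\ell'}$-invariant $\Psi$.
\end{pro}

\begin{proof}
The socle of $G=\G(X)$ is abelian and normal, so it acts on the fibres by translations. Hence it is an $\ell$-group, and the linear action of $G$ on the translation groups $E_y$ of the fibres factors through $H$. The stabiliser of a fibre in $G_{\ell'}$ fixes a point of it, so we can choose origins that are permuted by $G_{\ell'}$. Now apply Lemma~\ref{transl}.
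\end{proof}

\begin{lem}\label{nocob}
Let $Y=Y_{\Phi,\alpha}$ and $\ell=q$. Then every invariant coboundary is zero.
\end{lem}

\begin{proof}
Let $\Psi=\partial c$ be invariant, and put $d(h)=hc-c$ for $h\in H$. Then $d([y])=\Psi(y,\cdot\,)$, and
\[
d(h+[y])=d\big(h\,[h^{-1}(y)]\big)=d(h)+h\,d([h^{-1}(y)])=d(h)+d([y]).
\]
So $d$ is additive and vanishes on $H_{q'}$; that is, $c$ is $H_{q'}$-invariant. As $\sigma_y\in\alpha H_p$, it follows that $\Psi(y,\cdot\,)=\alpha^{-1}c-c$ is an $H_p$-invariant section. It vanishes at the point $0=(0,0)$. Indeed, the $q'$-part of $\alpha$ lies in $H_{q'}$, and its $q$-part acts trivially on $E_0$. Since $H_p$ is transitive, $\Psi=0$.
\end{proof}

By \cite{CO23} and \cite{JP}, a non-cyclic indecomposable cycle set of size $pq$ is $Y=\Z_m\times\Z_n$, where $\{m,n\}=\{p,q\}$, with
\begin{equation}\label{pq}
(i,a)\cdot(j,b)=(j+1,\,b+\Theta(j-i)),\qquad\Theta\colon\Z_m\to\Z_n\text{ non-constant.}
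\end{equation}
(The extra term $\chi_0(j)S$ in \cite[Theorem 2.2]{DPT} becomes a constant after translating the second coordinates, as $m$ is invertible modulo $n$.) Here $H=H_n\rtimes\langle\theta\rangle$, where $\theta(j,b)=(j+1,b)$ and $H_n$ is generated by the maps $(j,b)\mapsto(j,b+\Theta(j-i))$. Since $\theta$ is an automorphism of $Y$, \eqref{swap} gives $\theta\in\Fix(H)$, and so $H_m=\langle\theta\rangle$.

For $b,c\in\Z_p$, represented in $\{0,\dots,p-1\}$, let $\omega(b,c)=\lfloor(b+c)/p\rfloor$.

\begin{thm}\label{retractable}
Let $X$ be a retractable indecomposable cycle set of size $p^2q$ that is not of multipermutation level at most $2$, and let $Y=\Ret(X)$. Then $X\cong E_\Psi$ in one of the following ways, where $\Psi_0$ is an invariant map and $S\in\Z_p$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $Y$ is as in Theorem~\ref{psquare}(1) or (2), $\ell=q$ and $\Psi=\Psi_0$.
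\item $Y=\Z_p\times\Z_q$ is as in \eqref{pq}, $\ell=p$ and $\Psi=\Psi_0+S\chi_0(j)$, where $S=0$ unless $E$ is trivial.
\item $Y=\Z_q\times\Z_p$ is as in \eqref{pq}, $\ell=p$, $E$ is trivial and
\[
\Psi=\Psi_0+\mu_{i-j}\,a+\nu_{i-j}\,b+S\,\omega(b,\Theta(j-i)),
\]
where $\mu,\nu\in\Z_p^{\Z_q}$ are such that $\mu_j\Theta(j-i)+\nu_j\Theta(-i)$ is symmetric in $i,j$.
\end{enumerate}
In \textup{(R2)} and \textup{(R3)} the argument of $\Psi$ is $((i,a),(j,b))$.

Conversely, all these data define cycle sets. For irretractable $Y$, the result is indecomposable with retraction $Y$ if and only if $\Psi\neq0$. For retractable $Y$, this holds if and only if $\Psi(y,\cdot\,)\neq\Psi(y',\cdot\,)$ for some $y,y'$ with $\sigma_y=\sigma_{y'}$. Two such cycle sets are isomorphic if and only if their maps $\Psi$ differ by a coboundary after transport along an isomorphism of the retractions and a compatible isomorphism of the line bundles.
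\end{thm}

The case of (R1) with $q\nmid|H|$ is contained in Dietzel's theorem on coprime extensions \cite[Section 2]{D}.

\begin{proof}
Take $\Psi$ as in Proposition~\ref{bundle}.

\emph{Case \textup{(R1)}.} If $H$ is a $p$-group, $\Psi$ is invariant. Otherwise $Y=Y_{\Phi,\alpha}$ and $\sigma_y\in\alpha H_p$. Then \eqref{cocycle} says that $D=\alpha^{-1}\Psi-\Psi$ does not depend on its first argument. So $D$ is an $H_p$-invariant section. As in Lemma~\ref{nocob}, $\alpha$ fixes $\Psi(0,0)$, and hence $D=0$.

\emph{Case \textup{(R2)}.} In the same way, $D=\theta^{-1}\Psi-\Psi$ is an $H_q$-invariant section. Suppose $D\neq0$. As the point stabilisers of $H$ lie in $H_q$, the bundle is trivial and $D$ is a function of $j$. Its values sum to zero because $\theta^p=1$, so $D(j)=w(j+1)-w(j)$ for some $w$. Then $\Psi-w(j)$ is invariant. Moreover, $w(j)$ differs from $S\chi_0(j)$ by a coboundary, where $S=\sum_jw(j)$.

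\emph{Case \textup{(R3)}.} The point stabilisers of $H$ are $p$-groups, so $E$ is trivial. Since $\Psi$ is $\theta$-invariant, it is determined by the functions $\Psi_j(b,c)=\Psi((j,b),(0,c))$. By \eqref{cocycle}, the expression
\begin{equation}\label{r3}
\Psi_j\big(b+\Theta(j-i),\,c+\Theta(-i)\big)-\Psi_j(b,c)
\end{equation}
is symmetric in $(i,a)$ and $(j,b)$. In particular it does not depend on $b$. So $\Psi_j(b+1,c)-\Psi_j(b,c)$ is invariant under the subgroup $A_j\leq\Z_p^2$ spanned by the vectors $(\Theta(j-i),\Theta(-i))$. If $A_j=\Z_p^2$, then $\Psi_j=\mu_jb+u_j(c)$. Otherwise $A_j$ is a line $b=\kappa c$, and $\Psi_j=\Psi_j(b-\kappa c,0)+u_j(c)$. After subtracting an invariant map, we therefore have $\Psi_j=\mu_jb+u_j(c)$ for all $j$.

The map $\omega(b,\Theta(j-i))$ and the coboundaries $w(b+\Theta(j-i))-w(b)$ satisfy \eqref{cocycle}. Choose $i_0$ with $\epsilon=\Theta(-i_0)\neq0$. Since $\sum_c\omega(c,\epsilon)=\epsilon\neq0$, we can subtract a combination of these maps to achieve $u_{i_0}=0$. The symmetry of \eqref{r3} for the pair $(i_0,j)$ now shows that $u_j(c+\epsilon)-u_j(c)$ is constant. So $u_j(c)=\nu_jc$ up to a constant, which we absorb into $\Psi_0$. Finally, \eqref{r3} reduces to the stated condition on $\mu$ and $\nu$.

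Conversely, all the listed maps satisfy \eqref{cocycle}. For irretractable $Y$, the criterion is Lemma~\ref{nocob}. For retractable $Y$, the retraction of $E_\Psi$ lies between $Y$ and $\Ret(Y)$, and it equals $\Ret(Y)$ exactly when the stated condition fails. If the condition holds, then $\Psi$ is not a coboundary, since $\partial c(y,\cdot\,)$ depends only on $\sigma_y$. So $E_\Psi$ is indecomposable, and its retraction is $Y$ because $|Y|/|\Ret(Y)|$ is prime. The last assertion holds because an isomorphism induces an isomorphism of the retractions and is affine on the fibres.
\end{proof}

\section{Indecomposable irretractable cycle sets of size \texorpdfstring{$p^2q$}{p2q} -- The case of a normal Sylow subgroup}\label{sec:normal}

In this section and the next, $X$ is indecomposable and irretractable of size $p^2q$. We put $G=\G(X)$, $P=G_p$ and $Q=G_q$. In this section we assume that $P$ is normal.

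By Lemma~\ref{coprime}(3), $P$ fixes $G_{p'}$ pointwise and $G_{p'}$ acts on $P$ by conjugation. Hence $\Soc(P)=0$, so $P$ is not abelian. Also, $x_{p'}$ is constant on each of the $q$ orbits of $P$, and $\sigma_x=\sigma_{x_{p'}}\sigma_{x_p}$. The orbits thus form a cycle set of size $q$, and we label them $F_i$, $i\in\Z_q$, so that $x\cdot F_j=F_{j+1}$. For $x\in F_i$ put
\[
\theta_i=\sigma_{x_{p'}},\qquad x\bullet y=\sigma_{x_p}(y).
\]
The $\theta_i$ are automorphisms of the cycle set $(X,\bullet)$, and $\theta_{j+1}\theta_i=\theta_{i+1}\theta_j$ by \eqref{sum}.

As $P$ is not abelian, $Z(P)$ has orbits of size $p$. Let $N$ be the kernel of the action of $P$ on these blocks, and let $L$ be as in Theorem~\ref{key}. The group $P/N$ is abelian, and $L$ embeds in it.

\begin{pro}
We have $L\subseteq\Fix(P)$. The blocks in $F_i$ are cosets of one subgroup $L_i=\langle f_i\rangle$ of order $p$.
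\end{pro}

\begin{proof}
Let $C$ be the kernel of the action of $G$ on $L$, and pick $0\neq f\in L\cap\Fix(P)$. On $P$, the map $\lambda_f$ is conjugation by $f$. As $L$ is abelian, $f\in C$. As $\Soc(P)=0$, the element $f$ is not central in $P$, so $0\neq[f,P]\subseteq C\cap N$. Since $f\notin N$, the normal subgroup $C\cap P$ also moves some block, and hence it is transitive on every $F_i$. Lemma~\ref{lines}(3) gives the subgroups $L_i$. They are $P$-invariant of order $p$, so they lie in $\Fix(P)$, and they generate $L$.
\end{proof}

Consequently $L$ acts by automorphisms of $(X,\bullet)$ and preserves the map $x\mapsto x_pN\in P/N$. This map is injective on each block, by Theorem~\ref{key}. So an element of $L$ that stabilises a block fixes it pointwise. Moreover, $L$ is normalised by $G_{p'}$ and is not contained in $N$, so it is transitive on the blocks of every $F_i$. Each $L$-orbit in $F_i$ therefore meets each block of $F_i$ exactly once.

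By the conjugacy of Hall subgroups, the stabiliser of $F_0$ in $G_{p'}$ fixes a point of $F_0$. So $G_{p'}$ has an orbit $\{x_i\}$ with $x_i\in F_i$. Label the $L$-orbit of $x_i$ as $x_{i,a}$, $a\in\Z_p$, so that $x_{i,0}=x_i$ and $L$ translates $a$. Write $(i,a,t)$ for $x_{i,a}+tf_i$. Then
\[
\sigma_{f_i}(j,b,s)=(j,b+c_{ij},s),\qquad\theta_i(j,b,s)=(j+1,\alpha_{ij}b,\beta_{ij}s)
\]
for some $c_{ij}\in\Z_p$ and $\alpha_{ij},\beta_{ij}\in\Z_p^*$. The element $x_pN$ is the same for all $x=x_{i,a}$ with fixed $i$. So \eqref{sum} gives
\[
(i,a,t)\bullet(j,b,s)=\big(j,\ b+h_{ij}+c_{ij}t,\ s+\Psi_{ij}(a,b)\big)
\]
for some $h_{ij}\in\Z_p$ and $\Psi_{ij}\colon\Z_p^2\to\Z_p$. Since $\sigma_{f_k}$ is an automorphism of $\bullet$, the map $\Psi_{ij}$ is invariant under translation by $(c_{ki},c_{kj})$. The second coordinate of \eqref{CS} gives
\begin{equation}\label{sym}
\Psi_{ij}(a,b)\,c_{jk}=\Psi_{ji}(b,a)\,c_{ik},\quad\text{that is,}\quad\Psi_{ij}(a,b)f_j=\Psi_{ji}(b,a)f_i .
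\end{equation}

\begin{pro}
The map $\Psi_{jk}$ is invariant under translation by $(h_{ij},h_{ik})$.
\end{pro}

\begin{proof}
Each $\Psi_{jj}(a,b)$ depends only on $b-a$, which settles the case $j=k$. As $q$ is prime, the $L_i$ are either pairwise distinct or all equal. In the first case $\Psi_{jk}=0$ for $j\neq k$, by \eqref{sym}.

In the second case we rescale so that all $c_{ij}=1$. Then $\Psi_{jk}(b,c)=\psi_{jk}(c-b)$, with $\psi_{jk}(d)=\psi_{kj}(-d)$. The third coordinate of \eqref{CS} shows that
\[
D_{ijk}=\psi_{jk}(d+h_{ik}-h_{ij})-\psi_{jk}(d)
\]
is independent of $d$ and symmetric in $i,j$. It is also symmetric in $j,k$, and $D_{ijj}=0$. Suppose $D_{ijk}\neq0$. By symmetry, $\psi_{ij}$ and $\psi_{ik}$ are non-constant. From $D_{iij}=D_{jii}=0$ we get $h_{ij}=h_{ii}$, and likewise $h_{ik}=h_{ii}$. But then $D_{ijk}=0$.
\end{proof}

\begin{thm}\label{thmA}
If $P$ is normal, then $X$ is isomorphic to $\Z_q\times\Z_p\times\Z_p$ with the operation
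\begin{equation}\label{A}
(i,a,t)\cdot(j,b,s)=\big(j+1,\ \alpha_{ij}(b+h_{ij}+c_{ij}t),\ \beta_{ij}(s+\Psi_{ij}(a,b))\big),\tag{A}
\end{equation}
where, for all $i,j,k$,
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\alpha_{i+1,j+1}/\alpha_{ij}$ and $\beta_{i+1,j+1}/\beta_{ij}$ do not depend on $i$;
\item $h_{i+1,j+1}=\alpha_{kj}h_{ij}$, \ $\beta_{ki}c_{i+1,j+1}=\alpha_{kj}c_{ij}$, and $\Psi_{i+1,j+1}(\alpha_{ki}a,\alpha_{kj}b)=\beta_{kj}\Psi_{ij}(a,b)$;
\item \eqref{sym} holds, and $\Psi_{ij}$ is invariant under translation by $(c_{ki},c_{kj})$ and by $(h_{ki},h_{kj})$;
\item some $c_{ij}$ is non-zero and some $\Psi_{ij}$ is non-constant.
\end{enumerate}
Conversely, such data always define an indecomposable cycle set with a quotient of size $q$. It is irretractable unless it is the direct product of the cyclic cycle set $\Z_q$ with a cycle set of size $p^2$. Two irretractable ones are isomorphic if and only if one formula is carried to the other by a substitution
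\[
(i,a,t)\mapsto(i+k,\ m_ia+e_i,\ m_i't+e_i')\qquad(m_i,m_i'\in\Z_p^*).
\]
\end{thm}

\begin{proof}
Condition (A1) is the relation $\theta_{j+1}\theta_i=\theta_{i+1}\theta_j$, and (A2) says that the $\theta_k$ are automorphisms of $\bullet$. We proved (A3) above, and (A4) follows from irretractability.

For the converse, let $x=(i,a,t)$, $x'=(j,b,s)$ and $x''=(k,d,w)$. By (A3), $(x\bullet x')\bullet(x\bullet x'')$ equals
\[
\big(k,\ d+h_{ik}+h_{jk}+c_{ik}t+c_{jk}s+c_{jk}\Psi_{ij}(a,b),\ w+\Psi_{ik}(a,d)+\Psi_{jk}(b,d)\big),
\]
which is symmetric in $x,x'$. By (A2), $(x\cdot x')\cdot(x\cdot x'')$ is the image of this element under $\theta_{j+1}\theta_i$. So \eqref{CS} follows from (A1).

By (A2) and (A4), every row and every column of $(c_{ij})$ is non-zero. By (A3), a non-constant $\Psi_{ij}$ therefore has pairwise distinct rows $\Psi_{ij}(a,\cdot\,)$. So $x\mapsto\sigma_x$ is injective on each $F_i=\{i\}\times\Z_p^2$. Also, the elements $\sigma_{(i,a,0)}^{-1}\sigma_{(i,a,1)}$ move the coordinate $b$, while the elements $\sigma_{(i,a,0)}^{-1}\sigma_{(i,a',0)}$ fix $b$ and move $s$. Hence the cycle set is indecomposable. A retraction class projects injectively onto a coset of a subgroup of $\Z_q$, so it has size $1$ or $q$. In the latter case the natural map to $\Z_q\times\Ret(X)$ is an isomorphism.

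Finally, the formula shows that $P$ is normal with orbits $F_i$. In the irretractable case $P$ acts on each $F_i$ as a non-abelian group, whose only non-trivial blocks are the sets $\{(i,a)\}\times\Z_p$. So an isomorphism has the form $(i,a,t)\mapsto(i+k,m_ia+e_i,F_3(i,a,t))$. Comparing second coordinates for some $j$ with $c_{ij}\neq0$ shows that $F_3$ is affine in $t$ and independent of $a$.
\end{proof}

\section{Indecomposable irretractable cycle sets of size \texorpdfstring{$p^2q$}{p2q} -- The general case}\label{sec:general}

We now assume that $P$ is not normal.

\begin{lem}\label{Op}
If $O_p(G)\neq0$, then its orbits have size $p$.
\end{lem}

\begin{proof}
Otherwise they have size $p^2$, and by Lemma~\ref{coprime}(3) the orbit $X_{p'}=\{x_{p'}\mid x\in X\}$ has size $1$ or $q$. By the same lemma, $P$ acts non-trivially on it. So $X_{p'}$ is an indecomposable cycle set of size $q$, on which $P$ has a unique fixed point $g$. By Lemma~\ref{coprime}(4), $g$ normalises $P$, and hence $g\cdot g=g$. This contradicts the fact that $X_{p'}$ is cyclic.
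\end{proof}

\subsection{The case \texorpdfstring{$O_q(G)=0$}{Oq(G)=0}}\label{caseB}

Here $N=O_p(G)$ is non-trivial and has orbits of size $p$. By Lemma~\ref{lines}(2), $\bar G=G/N$ acts faithfully on the set $\bar X$ of the $pq$ blocks. Its Fitting subgroup is $A=O_q(\bar G)$, with $p$ orbits $B_a$ of size $q$. So $\bar G\leq\AGL(1,q)\wr\AGL(1,p)$, and $A$ is elementary abelian. Let $\varphi\colon G\to\AGL(1,p)$ be the action on the $B_a$. Then $A_0=Q\cap\ker\varphi$ maps isomorphically onto $A$.

Whenever $[P:N]=p$, we use the notation of Lemma~\ref{index}. In that case $\chi(g)$ is the multiplier of the affine map $\varphi(g)$, by Lemma~\ref{coprime}(2).

\begin{pro}
We have $Q=A_0$ and $[P:N]=p$. If the block of $x$ lies in $B_a$, then $x_{p'}=g_a$ depends only on $a$, and the $g_a$ are distinct.
\end{pro}

\begin{proof}
Suppose that $Q\neq A_0$. Then $q\mid p-1$, so $p\nmid q-1$ and $[P:N]=p$. Since $A$ is self-centralising and $p\nmid q-1$, we have $|A|>q$. So the pointwise stabilisers of the $B_a$ in $A$ are not all equal. As $p$ is prime, they are pairwise distinct. Hence $A$ is transitive on $B_a\times B_b$ for $a\neq b$, and $\Psi$ is constant on this set.

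An element $g\in Q\setminus A_0$ has $\chi(g)\neq1$ and acts on some $B_a$ as a translation. After multiplying by an element of $A_0$, it fixes $B_a$ pointwise. So $\Psi=0$ on $B_a\times B_a$, and by transitivity this holds for all $a$. Thus $n_y$ depends only on the $B_a$ that contains $y$. It follows that $A_0$ centralises $N$, so $A_0=O_q(NA_0)$ is normal in $G$. This contradicts $O_q(G)=0$.

So $Q=A_0=G_{p'}\cap NA_0$ is abelian and normal in $G_{p'}$. By Lemma~\ref{coprime}(3), the non-zero group $\Soc(Q)$ fixes $G_{p'}$ pointwise, and so does $N$. The kernel of the action of $\bar G$ on $G_{p'}$ therefore meets $A$ non-trivially, and this intersection is transitive on each $B_a$. Hence $x_{p'}=g_a$ depends only on $a$. The non-trivial group $P/N$ acts faithfully on $\{g_a\}$. So the $g_a$ are distinct and $[P:N]=p$.
\end{proof}

Put $\tau=\sigma_f$ and $\rho_a=\sigma_{g_a}$. Identify $\bar X$ with $\Z_p\times\Z_q$ so that $B_b=\{b\}\times\Z_q$, the group $G_{p'}$ stabilises $B_0$, $\tau(b,v)=(b+1,v)$, and $G$ is affine in $v$. Computing $\sigma_{f+g_a}$ in two ways by \eqref{sum} gives $\rho_{a+1}\tau=\tau^{\chi(\rho_a)}\rho_a$. So $\alpha=\chi(\rho_a)$ does not depend on $a$, and
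\[
\rho_a(b,v)=\big(\alpha b,\ \mu_{b-a}(v+\Theta(b-a))\big)
\]
for some $\mu_c\in\Z_q^*$ and $\Theta\colon\Z_p\to\Z_q$. The group $G_{p'}\cap\ker\varphi$ fixes all $g_a$, so it lies in $\Soc(G_{p'})$ and is abelian. It contains $A_0$ and the elements $\rho_a^{-1}\rho_{a'}$, so the latter act by translations in $v$. Hence $\mu_c=\mu$ is constant. The map $\Theta$ is non-constant because the $g_a$ are distinct.

Write $(a,u,t)$ for $x_{(a,u)}+tf$. By \eqref{sum}, $\sigma_{(a,u,t)}=\tau^{\alpha t}\rho_a\sigma_{n_{(a,u)}}$. Since $\Psi$ is $\tau$-invariant, we may write $\Psi((a,u),(b,v))=\Psi(b-a,u,v)$, and we obtain
\begin{equation}\label{B}
(a,u,t)\cdot(b,v,s)=\big(\alpha(b+t),\ \mu(v+\Theta(b-a)),\ \alpha(s+\Psi(b-a,u,v))\big).\tag{B}
\end{equation}

The second coordinate of \eqref{CS} says that $\Theta(\alpha c)-\mu\Theta(c)$ is constant, and so equal to $(1-\mu)\Theta(0)$. If $\mu\neq1$, a translation of $v$ achieves $\Theta(0)=0$. So we may assume that this constant is zero.

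On $\bar X$, the map $\rho_0$ is now the product of the commuting maps $(b,v)\mapsto(\alpha b,\mu v)$ and $(b,v)\mapsto(b,v+\Theta(b))$. The second has order $q$. The first has order prime to $q$, because $Q=A_0$. So both are powers of $\rho_0$, and Lemma~\ref{index} applies to them and to their conjugates under $\tau$. Together with irretractability, this gives the following conditions.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $\alpha\in\Z_p^*$, $\mu\in\Z_q^*$, and $\Theta\colon\Z_p\to\Z_q$ is non-constant with $\Theta(\alpha c)=\mu\Theta(c)$.
\item $\Psi(c,u,v)=\Psi(-c,v,u)=\Psi(c,u+\Theta(k),v+\Theta(k+c))$ for all $k\in\Z_p$.
\item $\Psi(\alpha c,\mu u,\mu v)=\alpha\Psi(c,u,v)$, and $\Psi(c,u,v)\in\Z_p$ is not independent of $u$.
\end{enumerate}

\begin{rem}\label{solveB}
Condition (B2) is easy to solve. Suppose that $\Theta(k)=\Theta(0)\zeta^k$ for some $\zeta\in\Z_q^*$ of order $p$. Then $\alpha=\mu=1$, and $\Psi(c,u,v)=\psi_c(v-\zeta^cu)$ with $\psi_c(w)=\psi_{-c}(-\zeta^{-c}w)$. For all other $\Theta$, the vectors $(\Theta(k),\Theta(k+c))$ span $\Z_q^2$ whenever $c\neq0$. Then $\Psi(c,u,v)=\Phi(c)$ for $c\neq0$ and $\Psi(0,u,v)=\psi(v-u)$, with $\Phi$ and $\psi$ even.
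\end{rem}

\subsection{The case \texorpdfstring{$O_q(G)\neq0$}{Oq(G) non-trivial}}\label{caseC}

Now $N=O_q(G)$ has orbits of size $q$. By Lemma~\ref{lines}(2), $\bar G=G/N$ acts faithfully on the set $Y$ of the $p^2$ blocks. By Theorem~\ref{key}, $Q\neq N$. The element $x_p$ depends only on the block $y$ of $x$. So $y\cdot y'=\sigma_{x_p}(y')$ makes $Y$ an indecomposable cycle set with permutation brace $P$.

We adapt a fixed point argument from \cite[Section 4]{DPT}. If $Q$ fixes $y$, then it fixes $x_p$, and so $x_p$ normalises $Q$ by Lemma~\ref{coprime}(4). Hence the fixed points of $Q$ form a sub-cycle set of $Y$, which is non-empty and proper. By Theorem~\ref{psquare}, $Y=Y_{\Phi,1}$ for some $\Phi$. In particular, $y\mapsto x_p$ embeds $Y$ equivariantly in $P$.

\begin{pro}
The image $\bar P$ of $P$ is normal in $\bar G$.
\end{pro}

\begin{proof}
Suppose first that $\bar G$ is imprimitive. Its blocks are those of $P$, namely the sets $\{a\}\times\Z_p$. Their kernel in $P$ has index $p$. By Theorem~\ref{key}, applied to $Y$, they are the cosets of an additive subgroup of order $p$ of $P$, which is then $G$-invariant. The elements of $\bar G$ that fix this subgroup pointwise and translate $a$ form a normal $p$-subgroup of index dividing $(p-1)^2$. This subgroup is $\bar P$.

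If $\bar G$ is primitive, then $\bar G\leq\AGL(2,p)$ and $|P|\leq p^3$. For odd $p$ we have $\deg\Phi\geq2$, so $|P|\geq p^4$ by \eqref{sylow}. Hence $p=2$, $q=3$ and $\bar G=\Sym_4$. Then Lemma~\ref{index} applies with $\ell=3$. Lemma~\ref{coprime}(2), for the quotient $\Sym_3$, shows that $\chi$ is the sign character. Every pair $(y,y')$ is fixed by a transposition, so $\Psi=0$. Then all $n_y$ are trivial, which contradicts $N\neq0$.
\end{proof}

By Lemma~\ref{coprime}(2), $G_{p'}$ acts on $Y$ by automorphisms. By Theorem~\ref{psquare}, after translating $a$ it acts by scalars. We obtain a homomorphism $\varphi\colon G\to\Z_p^*$ with kernel $NP$, and $\varphi$ is injective on $L$.

By Lemma~\ref{lines}(1), $P$ fixes $L$ pointwise. So does $[N,P]$, which is non-trivial because $P$ is not normal in $G$. As $P$ is transitive on $Y$, Lemma~\ref{lines}(3) shows that $L=\langle f\rangle$ has order $q$ and that the blocks are its cosets. In particular $q\mid p-1$. Fix once and for all an element $\beta\in\Z_p^*$ of order $q$, and choose $f$ with $\varphi(\sigma_f)=\beta$. The group $Q$ fixes $f$, and so does $G_{q'}$ by Lemma~\ref{coprime}(2). Thus $f\in\Fix(G)$.

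Put $e(x)=\varphi(\sigma_x)$. By \eqref{sum}, $\sigma_{x+f}=\sigma_f\sigma_x$, so $e(x+f)=\beta e(x)$. Also $e(x)=\varphi(\sigma_{x_{p'}})$, which is $P$-invariant by Lemma~\ref{coprime}(2). So $e$ maps every block bijectively onto one fixed coset $\alpha\langle\beta\rangle$. Write $x=(y,u)$ if $x$ lies in the block $y$ and $e(x)=\alpha\beta^u$.

The group $P$ and the automorphism $\sigma_f$ preserve $u$, and all of $G$ commutes with $u\mapsto u+1$. Therefore
\[
(y,u)\cdot(y',v)=\big(\alpha\beta^u(y\cdot y'),\ v+\Psi(y,y')\big)
\]
for some $\Psi\colon Y^2\to\Z_q$. Applying $\varphi$ to $\sigma_{x\cdot x'}\sigma_x=\sigma_{x'\cdot x}\sigma_{x'}$ shows that $\Psi$ is symmetric. It is $P$-invariant by Lemma~\ref{transl}, and $\beta$-invariant because $\sigma_f$ is an automorphism. The last coordinate of \eqref{CS} now says that $\Psi(\alpha y,\alpha y')-\Psi(y,y')$ is independent of $y$. By symmetry this difference is constant, and it vanishes at $y=y'=0$. So $\Psi$ is also $\alpha$-invariant. Finally, $\Psi$ is non-constant, since otherwise $G\leq\bar G\times\Z_q$ and $P$ would be normal.

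Using \eqref{sylow} to describe $P$-invariance, we arrive at the operation
\begin{equation}\label{C}
(a,t,u)\cdot(b,s,v)=\big(\alpha\beta^u(b+t),\ \alpha\beta^u(s+\Phi(b-a)),\ v+\Psi(b-a,s-t)\big)\tag{C}
\end{equation}
on $\Z_p\times\Z_p\times\Z_q$, with the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\alpha\in\Z_p^*$, and $\Phi\colon\Z_p\to\Z_p$ is non-constant and even, with $\Phi(\gamma c)=\gamma\Phi(c)$ for $\gamma\in\{\alpha,\beta\}$.
\item $\Psi\colon\Z_p^2\to\Z_q$ is non-constant and invariant under the scalars $-1$, $\alpha$ and $\beta$. For $c\neq0$, the value $\Psi(c,z)$ is independent of $z$.
\end{enumerate}

\subsection{Simplicity and isomorphisms}

\begin{thm}\label{thmBC}
If $P$ is not normal, then $X$ is of type \eqref{B} with \textup{(B1)--(B3)}, or of type \eqref{C} with \textup{(C1)--(C2)}. Conversely, all such data define simple cycle sets, and no cycle set is of both types.
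\begin{enumerate}
\item In type \eqref{B}, the data $(\alpha,\mu,\Theta,\Psi)$ and $(\alpha',\mu',\Theta',\Psi')$ define isomorphic cycle sets if and only if $\alpha=\alpha'$, $\mu=\mu'$ and
\[
\Theta'(\gamma c)=m\Theta(c),\qquad\Psi'(\gamma c,mu+k,mv+k)=\gamma\Psi(c,u,v)
\]
for some $\gamma\in\Z_p^*$, $m\in\Z_q^*$ and $k\in\Z_q$ with $\mu k=k$.
\item In type \eqref{C}, the data $(\alpha,\Phi,\Psi)$ and $(\alpha',\Phi',\Psi')$ define isomorphic cycle sets if and only if $\alpha'\in\alpha\langle\beta\rangle$ and
\[
\Phi'(\gamma c)=\gamma\Phi(c),\qquad\Psi'(\gamma c,\gamma z)=\Psi(c,z)
\]
for some $\gamma\in\Z_p^*$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion was proved in Sections~\ref{caseB} and~\ref{caseC}.

\emph{The cycle set equation.} In type \eqref{B}, take $x=(a,u,t)$, $x'=(b,v,s)$ and $x''=(d,w,z)$. By (B1)--(B3), the three coordinates of $(x\cdot x')\cdot(x\cdot x'')$ are
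\begin{gather*}
\alpha^2\big(d+t+s+\Psi(b-a,u,v)\big),\qquad\mu^2\big(w+\Theta(d-a)+\Theta(d-b)\big),\\
\alpha^2\big(z+\Psi(d-a,u,w)+\Psi(d-b,v,w)\big).
\end{gather*}
In type \eqref{C}, take $x=(y,u)$, $x'=(y',v)$ and $x''=(y'',w)$, with $y,y',y''\in Y_{\Phi,1}$. The same product is
\[
\big(\alpha^2\beta^{u+v+\Psi(y'-y)}\,((y\cdot y')\cdot(y\cdot y'')),\ w+\Psi(y''-y)+\Psi(y''-y')\big).
\]
Both results are symmetric in $x$ and $x'$.

\emph{Irretractability.} In type \eqref{C}, the action of $\sigma_{(y,u)}$ on $\Z_p^2$ determines $u$ and $y$. In type \eqref{B}, the map $\sigma_{(a,u,t)}$ determines $t$ and $a$. It also determines $u$. Indeed, if $\Psi(\,\cdot\,,u,\cdot\,)=\Psi(\,\cdot\,,u',\cdot\,)$ with $u\neq u'$, then by (B2) this persists under a common translation of $u$ and $u'$. So $\Psi$ would be independent of $u$.

\emph{Simplicity.} Let $D$ be the normal subgroup generated by all $\sigma_x^{-1}\sigma_{x'}$. It suffices to show that $D$ is transitive. For then $X$ is indecomposable and has no quotient of prime size, while Corollary~\ref{fibres} excludes quotients of size $p^2$ or $pq$.

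In type \eqref{B}, let $x$ and $x'$ differ only in $t$, only in $a$, or only in $u$. We obtain elements of $D$ that, respectively, move $b$; fix $b$ and move $v$; fix $b,v$ and move $s$. So $D$ is transitive.

In type \eqref{C}, the same argument shows that $D$ is transitive on $\Z_p^2$. If it is not transitive on $X$, its orbits are the translates of the graph of a function $c\colon\Z_p^2\to\Z_q$. All $\sigma_x$ shift these orbits by one constant $k$. Taking $u=0$, we get $\Psi-k=\partial c$ over $Y_{\Phi,\alpha}$. By Lemma~\ref{nocob}, $\Psi$ is constant, a contradiction.

\emph{The two types are distinct.} In both types $P$ is not normal, by simplicity. In type \eqref{C}, the kernel of the action on $\Z_p^2$ is a $q$-group. It is non-trivial, because the quotient by it has a normal Sylow $p$-subgroup. So $O_q(G)\neq0$.

In type \eqref{B}, the group $O_p(G)$ contains the translations of $s$ by
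\[
\Psi(b-a,u',v)-\Psi(b-a,u,v).
\]
A non-trivial $O_q(G)$ would fix $b$, and hence have multiplier $1$ in $s$. It would be transitive on $v$ and centralise these translations. So the displayed differences would be independent of $v$. By (B2) their sum over $v$ is zero, so they would vanish, contrary to (B3). Hence $O_q(G)=0$.

\emph{Isomorphisms of type \eqref{B}.} An isomorphism respects the orbits $\{(a,u)\}\times\Z_p$ of $O_p(G)$ (see Lemma~\ref{Op}), and the orbits $\{a\}\times\Z_q$ of $O_q(G/O_p(G))$. So it has the form $(a,u,t)\mapsto(\gamma a+e,\,m_au+k_a,\,F_3(a,u,t))$. Comparing first coordinates in \eqref{B} gives $\alpha=\alpha'$ and $F_3=\gamma t+e'$ for a constant $e'$. Comparing second coordinates for varying $t$ shows that $m_a=m$ and $k_a=k$ are constant and that $\mu=\mu'$. What remains is
\begin{align*}
\Theta'(\gamma c)&=m\Theta(c)+(\mu^{-1}-1)k,\\
\Psi'(\gamma c,mu+k,mv+k)&=\gamma\Psi(c,u,v)+(\alpha^{-1}-1)e'.
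\end{align*}
Both additive constants vanish. Indeed, if $\mu\neq1$ then $\Theta(0)=\Theta'(0)=0$, and if $\alpha\neq1$ then $\Psi(0,u,u)=\Psi'(0,u,u)=0$ for all $u$. Conversely, under the conditions in (1), the map $(a,u,t)\mapsto(\gamma a,mu+k,\gamma t)$ is an isomorphism.

\emph{Isomorphisms of type \eqref{C}.} An isomorphism respects the orbits of $O_q(G)$, so it has the form $(y,u)\mapsto(F(y),u')$. The map $F$ respects the blocks $\{a\}\times\Z_p$, and conjugation by $F$ preserves the multipliers of the action on them. So $\alpha\beta^u=\alpha'\beta^{u'}$, which gives $u'=u+k$ with $\alpha=\alpha'\beta^k$. Moreover, $F$ is an isomorphism $Y_{\Phi,\alpha\beta^u}\to Y_{\Phi',\alpha\beta^u}$ for every $u$. Choosing $u$ with $\alpha\beta^u\neq1$, we see from Theorem~\ref{psquare} that $F$ is a scalar $\gamma$ with $\Phi'(\gamma c)=\gamma\Phi(c)$. The last coordinate gives the condition on $\Psi$. Conversely, under the conditions in (2), the map $(y,u)\mapsto(\gamma y,u+k)$ is an isomorphism.
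\end{proof}

\section{Summary}

Theorems~\ref{retractable}, \ref{thmA} and~\ref{thmBC} combine to give the classification.

\begin{thm}\label{main}
Let $p\neq q$ be primes. Up to isomorphism, the indecomposable cycle sets of size $p^2q$ are exactly the following, and the five classes are disjoint.
\begin{enumerate}
\item Those of multipermutation level at most $2$, listed in \cite{JP}.
\item The extensions \textup{(R1)--(R3)} that satisfy the criterion of Theorem~\ref{retractable}.
\item The cycle sets \eqref{A} with \textup{(A1)--(A4)}, except the direct products of $\Z_q$ with a cycle set of size $p^2$.
\item The cycle sets \eqref{B} with \textup{(B1)--(B3)}.
\item If $q\mid p-1$, the cycle sets \eqref{C} with \textup{(C1)--(C2)}.
\end{enumerate}
The irretractable ones are those in (3)--(5), and the simple ones are those in (4) and (5). The isomorphisms within (2)--(5) are described in Theorems~\ref{retractable}, \ref{thmA} and~\ref{thmBC}.
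\end{thm}

The indecomposable solutions of size $p^2q$ are obtained by inserting these operations into $r(x,y)=(\sigma_x^{-1}(y),\sigma_x^{-1}(y)\cdot x)$.

Class (5) is non-empty exactly when $q$ is odd and divides $p-1$. For $q=2$, condition (C1) would force $\Phi=0$. For odd $q$, take $\alpha=1$ and $\Psi(c,z)=\chi_0(c)$, and let $\Phi(\pm\beta^k)=\beta^k$ with $\Phi=0$ elsewhere. Class (4) is never empty, as the next proof shows.

\subsection{The sizes of simple solutions}

One member of \eqref{B} makes sense for any number $n$ in place of $q$. It differs in its middle coordinate from the examples in \cite[Sections 2 and 3]{CO26}.

\begin{thm}\label{sizes}
A simple solution of size $m>1$ exists if and only if $m$ is prime or not squarefree.
\end{thm}

\begin{proof}
Cyclic cycle sets of prime size are simple, and there is no simple solution of composite squarefree size \cite{CO23}. Let $m=p^2n$ with $n\geq1$ arbitrary. On $\Z_p\times\Z_n\times\Z_p$ define
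\[
(a,u,t)\cdot(b,v,s)=\big(b+t,\ v+\chi_0(b-a),\ s+\chi_0(b-a)\chi_0(v-u)\big).
\]
The verification of \eqref{CS} in Theorem~\ref{thmBC} applies unchanged. Note that $z_a=\sigma_{(a,0,0)}^{\,n}$ adds $1$ to the last coordinate of the points with first coordinate $a$, and fixes all other points.

Let $\sim$ be a congruence with $x\sim x'$ for some $x\neq x'$. Then also $x\cdot x\sim x'\cdot x$. If $x$ and $x'$ differ only in the middle coordinate, the new pair differs in the last one. If they differ in the last coordinate, the new pair differs in the first one. So we may assume that $x=(a,u,t)$ and $x'$ differ in the first coordinate.

Applying $z_a$ gives $(a,u,t)\sim(a,u,t+1)$. Letting these two elements act, we get $(b,v,s)\sim(b+1,v,s)$ for all $b,v,s$. Applying $z_b$ to this relation shows that the class of a point does not depend on $s$. Applying $\sigma_{(b,0,0)}$ to it then shows that the class does not depend on $v$. So there is only one class.
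\end{proof}

\subsection{Enumeration of the simple cycle sets of size \texorpdfstring{$4q$}{4q}}

Let $p=2$. Only type \eqref{B} occurs, and $\alpha=\mu=1$. Up to scalars there are $q$ non-constant maps $\Theta$. We count isomorphism classes using Remark~\ref{solveB} and Theorem~\ref{thmBC}(1).

For $q-1$ of these maps, $\Psi$ is given by a value $\Phi(1)\in\Z_2$ and a non-constant even function $\psi\colon\Z_q\to\Z_2$. Each such $\Theta$ contributes $2\,(2^{(q+1)/2}-2)$ classes.

For the remaining map $\Theta(k)=(-1)^k$, the data are an even function $\psi_0$ and an arbitrary function $\psi_1$, not both constant, with $\psi_1$ taken up to translation. This contributes $2^{(q+1)/2}\big((2^q-2)/q+2\big)-4$ classes. Adding up, we obtain the following.

\begin{cor}
For an odd prime $q$, the number of isomorphism classes of simple solutions of size $4q$ is
\[
2^{(q+1)/2}\Big(2q+\frac{2^q-2}{q}\Big)-4q .
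\]
In particular, there are $20$ of size $12$ and $108$ of size $20$.
\end{cor}

\end{document}
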